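\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\comp}{\mathit{comp}}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}
\title{Reading Inexpressibility Certificates off a Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Kupferman and Sickert proved that an $\omega$-regular language has no
deterministic B\"uchi automaton iff three finite words certify this fact, and
they extended the result to separation and to every parity index. Their proof
uses B\"uchi determinization and the finite-memory determinacy of
$\omega$-regular games. We give a proof that needs neither. We multiply a subset
automaton by nondeterministic automata for the two languages to be separated,
with one factor per color, and mark states that lie on accepting cycles. If a
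marked state is reachable, then its cycles spell out the certificate. Otherwise,
the breakpoint construction yields the deterministic automaton. For separation,
the only outside result we use is K\"onig's lemma. For recognizability, we also
use the closure of $\omega$-regular languages under complementation.
\end{abstract}

\section{Introduction}

Automata on infinite words began as a tool for deciding logical theories
\cite{Buc62,McN66}, and now underlie much of verification and synthesis. Several
applications require deterministic automata, and for these the acceptance
condition matters. Deterministic parity automata (DPWs) recognize all
$\omega$-regular languages, deterministic B\"uchi automata (DBWs) do not
\cite{Lan69}, and restricting the set of colors gives the strict
\emph{Mostowski hierarchy} \cite{Wag79}.

Kupferman and Sickert \cite{KS21} asked for short evidence that a language lies
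outside such a class. Their central theorem states that an $\omega$-regular
language $L$ is not in DBW iff there is a \emph{certificate}
$\tup{x,x_1,x_2}$ of finite words, with $x_1$ and $x_2$ nonempty, such that
\[
x\cdot(x_1+x_2)^*\cdot x_1^\omega\subseteq L
\qquad\text{and}\qquad
x\cdot(x_1^*\cdot x_2)^\omega\cap L=\emptyset .
\]
They extend it to the \emph{separation} of two languages, to the whole Mostowski
hierarchy, and to weak automata. To find a certificate, they determinize, solve
a game with the B\"uchi--Landweber theorem \cite{BL69}, and locate cycles in an
ergodic component of the winning strategy, called a \emph{refuter}. The converse
is a pumping argument.

We show that the certificate is already visible in the nondeterministic automata.
Let $\A$ and $\A'$ be B\"uchi automata for $L$ and its complement, and let $\D$ be
the subset automaton of $\A$. Suppose that $x$ leads $\D\times\A'\times\A$ to a
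state $\tup{S,q',q}$, that $x_1$ loops on all three components and is accepting in
$\A$, and that $x_2$ loops on the first two and is accepting in $\A'$. Then
$\tup{x,x_1,x_2}$ is a certificate. If there is no such state, then
$\D\times\A'$ is a co-B\"uchi automaton for the complement of $L$, and so $L$ is
in DBW.

\begin{example}
Let $L\subseteq\{a,b\}^\omega$ consist of the words with finitely many $a$'s. The
automaton $\A$ waits in a state $p$, and on reading $b$ it may move to an
accepting state $f$ that only has a $b$-loop. The automaton $\A'$ remembers the
last letter in a state $r_a$ or $r_b$, where $r_a$ is accepting. The word $b$
leads the product to $\tup{\{p,f\},r_b,f}$. From there, $b$ loops on all
components, and $ab$ loops on the first two through $r_a$. Hence $\tup{b,b,ab}$
is a certificate. \hfill$\blacksquare$
\end{example}

Adding one factor per color proves the theorem for all parity indices, and for
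separation, with no further idea. The refuters of \cite{KS21} are then obtained
from the certificates, and they replace the pumping argument.

The classical characterizations of these classes examine the loops of a
deterministic automaton \cite{Lan69,Wag79,KPB94,NW98,CM99}. Given a DPW, some of
these arguments are very short, but reaching a DPW takes McNaughton's theorem
\cite{McN66,Saf88}. The same holds for the game approach to separation
\cite{KS21,CS21}. Our proof does not assume that theorem, and in fact yields it
(Remark~\ref{rem:det}). There are also algebraic characterizations by linked pairs
\cite{CP97,PP04}. For DBWs they avoid determinization too, and work instead with
idempotents and Green's preorders in a finite semigroup.

Two earlier constructions are closest to ours. A single product step is
essentially the \emph{augmented subset construction} of Boker and Kupferman
\cite{BK09}, who show that it translates a B\"uchi automaton to a co-B\"uchi
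automaton whenever this is possible. Our DBW case owes much to that work. Ehlers
and Khalimov \cite{EK26} iterate such products, alternating between a language
and its complement, in order to translate LTL to chains of co-B\"uchi automata and
to DPWs. They start from the automaton of residual languages, determinize each
level, and identify the levels with the natural colors of words. Our contribution
is the observation that certificates need none of these three steps. When the
product is left nondeterministic, one of its states carries the entire
certificate, and one language inclusion (Lemma~\ref{lem:product}) gives the rest.

\section{Preliminaries}

\subsection{Automata}

An automaton has a finite alphabet $\Sigma$, a finite set $Q$ of states, a set
$Q_0\subseteq Q$ of initial states, and a transition function
$\delta:Q\times\Sigma\to2^Q$, which we extend to sets of states. It is
\emph{deterministic} if $Q_0$ and all the sets $\delta(q,\sigma)$ are singletons.
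A word \emph{leads} the automaton to $q$ if it labels a path from $Q_0$ to $q$. A
\emph{cycle on $q$} is a path from $q$ to $q$ with at least one transition. It may
repeat states. A word in $\Sigma^\omega$ is accepted if some run on it is
accepting. We write $L(\A)$ for the language of $\A$, and $\comp(L)$ for
$\Sigma^\omega\setminus L$.

In a \emph{B\"uchi} automaton (NBW), a run is accepting if it visits accepting
states infinitely often. The languages of NBWs are the \emph{$\omega$-regular}
ones. In a \emph{co-B\"uchi} automaton (NCW), some states are \emph{live}, and a
run is accepting if from some point on it visits only live states. For
$i\in\{0,1\}$ and $k\geq i$, a DPW$[i,k]$ is a deterministic automaton whose
states have colors in $\{i,\dots,k\}$. The \emph{limit color} of a sequence of
colors is the largest one that occurs infinitely often, and a run is accepting if
its limit color is odd. A DBW is a DPW$[0,1]$.

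The \emph{subset automaton} $\D$ of $\A$ is deterministic, starts in $Q_0$, and
moves on $\sigma$ from $S\subseteq Q$ to $\delta(S,\sigma)$. Thus, a word leads
$\D$ to the set of all states to which it leads $\A$. We view $\D$ as an NCW in
which every state is live, so $L(\D)=\Sigma^\omega$.

We need two textbook facts. The first serves only to view recognizability as a
case of separation.

\begin{proposition}[\cite{Buc62}]\label{prop:comp}
If $L$ is $\omega$-regular, then so is $\comp(L)$.
\end{proposition}

Its proof involves no determinization. Call two nonempty words equivalent if, in
an NBW for $L$, they connect the same pairs of states, and connect the same pairs
via an accepting state. There are finitely many classes, and they are regular. For
classes $U$ and $V$, the set $U\cdot V^\omega$ is contained in $L$ or is disjoint
from it. By Ramsey's theorem these sets cover $\Sigma^\omega$, so $\comp(L)$ is a
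finite union of them.

The second fact is the breakpoint construction.

\begin{lemma}[\cite{MH84}]\label{lem:break}
For every NCW $\N$, there is a DBW for $\comp(L(\N))$.
\end{lemma}

\begin{proof}
Let $F$ be the set of live states. The DBW has states $\tup{R,O}$ with
$O\subseteq R\subseteq Q$. It starts in $\tup{Q_0,\emptyset}$, and its accepting
states are those with $O=\emptyset$. On $\sigma$, it moves to $\tup{R',O'}$, where
$R'=\delta(R,\sigma)$, and $O'$ is $R'\cap F$ if $O=\emptyset$ and
$\delta(O,\sigma)\cap F$ otherwise.

Suppose that a run of $\N$ stays in $F$ from some point on. If $O$ is ever empty
after this point, then the run stays inside $O$ from the next step on. So $O$ is
empty only finitely often. Conversely, suppose that $O$ is nonempty from some point
on. K\"onig's lemma gives an infinite path through these sets $O$. It stays in
$F$, and since $O\subseteq R$, it extends backwards to a run of $\N$. \qed
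\end{proof}

\subsection{Separators and Refuters}

An automaton \emph{separates} $\tup{L_1,L_2}$ if it accepts all the words in $L_1$
and none in $L_2$. Recognizing $L$ is the same as separating $\tup{L,\comp(L)}$.
For a color $\ell$, let
\[
E_\ell=L_1 \text{ if $\ell$ is even},\qquad E_\ell=L_2 \text{ if $\ell$ is odd}.
\]
These are the words on which the limit color $\ell$ is an error. A DPW separates
$\tup{L_1,L_2}$ iff, for every $m$, no word in $E_m$ has a run with limit color
$m$.

An \emph{$[i,k]$-refuter} for $\tup{L_1,L_2}$ is a finite-state transducer that in
each round reads a color in $\{i,\dots,k\}$ and then outputs a letter in $\Sigma$,
such that whenever its input has limit color $m$, its output is in $E_m$. A
\emph{DBW-refuter} for $L$ is a $[0,1]$-refuter for $\tup{L,\comp(L)}$. This is the
notion of \cite{KS21}, with $0$ for \textsc{rej} and $1$ for \textsc{acc}.

\begin{lemma}\label{lem:refuter}
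If $\tup{L_1,L_2}$ has an $[i,k]$-refuter, then no \textnormal{DPW}$[i,k]$
separates it.
\end{lemma}

\begin{proof}
Given a DPW$[i,k]$, in each round pass the color of its current state to the
refuter, and pass the refuter's letter back to it. If the resulting run has limit
color $m$, then the resulting word is in $E_m$. \qed
\end{proof}

\section{Certificates for B\"uchi Automata}

\subsection{The Product}

Consider an NCW $\N$ and an NBW $\A$. The NCW $\N\otimes\A$ runs the two automata
in parallel, so its states are pairs $\tup{p,q}$. We call a cycle of
$\N\otimes\A$ \emph{fair} if it visits a pair whose last component is accepting in
$\A$. The pair $\tup{p,q}$ is live if $p$ is live in $\N$ and there is a fair cycle
on $\tup{p,q}$.

\begin{lemma}\label{lem:product}
$L(\N)\cap L(\A)\subseteq L(\N\otimes\A)$.
\end{lemma}

\begin{proof}
Pair accepting runs of $\N$ and $\A$ on the same word. From some point on, each
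pair $\tup{p,q}$ in the combined run has a live $p$ and occurs infinitely often.
From such a pair, follow the run to a later accepting state of $\A$, and then to a
still later occurrence of $\tup{p,q}$. This is a fair cycle, so $\tup{p,q}$ is
live. \qed
\end{proof}

\subsection{The Three-Word Certificate}

The following is Theorem~3 of \cite{KS21}, together with the existence of
refuters.

\begin{theorem}\label{thm:dbw}
For an $\omega$-regular language $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is not in DBW.
\item There are $x\in\Sigma^*$ and $x_1,x_2\in\Sigma^+$ such that
$x\cdot(x_1+x_2)^*\cdot x_1^\omega\subseteq L$ and
$x\cdot(x_1^*\cdot x_2)^\omega\cap L=\emptyset$.
\item $L$ has a DBW-refuter.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\A$ and $\A'$ be NBWs for $L$ and $\comp(L)$, and let
$\D$ be the subset automaton of $\A$. Define $\N_1=\D\otimes\A'$ and
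$\N_0=\N_1\otimes\A$. By Lemma~\ref{lem:product},
\[
\comp(L)\subseteq L(\N_1)\qquad\text{and}\qquad L(\N_1)\cap L\subseteq L(\N_0).
\]
If $L(\N_0)$ were empty, then $L(\N_1)=\comp(L)$, and $L$ would be in DBW by
Lemma~\ref{lem:break}. So some word $x$ leads $\N_0$ to a live state
$\tup{S,q',q}$. Let $x_1$ label a fair cycle of $\N_0$ on $\tup{S,q',q}$, and let
$x_2$ label a fair cycle of $\N_1$ on the live state $\tup{S,q'}$.

Both $x_1$ and $x_2$ label cycles on $S$, so every word in $x\cdot(x_1+x_2)^*$
leads $\D$ to $S$. Since $q\in S$, it also leads $\A$ to $q$, from which
$x_1^\omega$ is accepted. Both words label cycles on $q'$ as well, and the cycle
of $x_2$ visits an accepting state. So $\A'$ accepts every word in
$x\cdot(x_1^*\cdot x_2)^\omega$.

$(2)\Rightarrow(3)$. As in \cite[Lemma~2]{KS21}, the refuter outputs $x$ and then
a sequence of blocks, the first being $x_1$. The next block is $x_2$ if the color
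$1$ was read during the current block, and is $x_1$ otherwise. If $1$ is read
finitely often, then the output is in $x\cdot(x_1+x_2)^*\cdot x_1^\omega$.
Otherwise, it is in $x\cdot(x_1^*\cdot x_2)^\omega$.

$(3)\Rightarrow(1)$. This is Lemma~\ref{lem:refuter}. \qed
\end{proof}

\begin{remark}{\bf [Length]}
If $\A$ and $\A'$ have $n$ and $m$ states, then $\N_0$ has $nm2^n$ states. Choosing
shortest paths and shortest fair cycles gives $|x|+|x_1|+|x_2|\leq5nm2^n$.
\hfill$\blacksquare$
\end{remark}

\section{Separability and the Mostowski Hierarchy}

We now fix $\omega$-regular languages $L_1$ and $L_2$, and an NBW for each. Let
$\A_\ell$ be the one among these two NBWs that is given for $E_\ell$, and let $\D$
be the subset automaton of their disjoint union. The next theorem contains
Theorems~7, 9, and~10 of \cite{KS21}.

\begin{theorem}\label{thm:dpw}
For $i\in\{0,1\}$ and $k\geq i$, the following are equivalent.
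\begin{enumerate}
\item No \textnormal{DPW}$[i,k]$ separates $\tup{L_1,L_2}$.
\item There are $x\in\Sigma^*$ and $x_i,\dots,x_k\in\Sigma^+$ such that for all
$i\leq\ell\leq k$,
\[
x\cdot(x_i+\dots+x_k)^*\cdot
\big((x_i+\dots+x_{\ell-1})^*\cdot x_\ell\big)^\omega\subseteq E_\ell .
\]
\item $\tup{L_1,L_2}$ has an $[i,k]$-refuter.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Define $\N_{k+1}=\D$, and $\N_\ell=\N_{\ell+1}\otimes\A_\ell$
for $\ell=k,\dots,i$.

Suppose first that $L(\N_i)=\emptyset$. For $i<\ell\leq k$, let $\B_\ell$ be a DBW
for $\comp(L(\N_\ell))$, given by Lemma~\ref{lem:break}. Run these DBWs in
parallel. Color a state by the largest $\ell$ for which $\B_\ell$ is in an
accepting state, and by $i$ if there is none. Consider a word $w$ whose run has
limit color $m$. Then $w\in L(\N_{m+1})$, since either $m=k$ or $\B_{m+1}$ rejects
$w$. Also, $w\notin L(\N_m)$, since either $m=i$ or $\B_m$ accepts $w$. By
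Lemma~\ref{lem:product}, $w\notin E_m$. So this DPW$[i,k]$ is a separator, contrary
to~(1).

Hence, some word $x$ leads $\N_i$ to a live state $\tup{S,q_k,\dots,q_i}$. For
each $\ell$, the state $\tup{S,q_k,\dots,q_\ell}$ is live in $\N_\ell$. Let
$x_\ell$ label a fair cycle on it. All these words label cycles on $S$, so every
word in $x\cdot(x_i+\dots+x_k)^*$ leads $\D$ to $S$. Since $q_\ell\in S$, it also
leads $\A_\ell$ to $q_\ell$. The words $x_i,\dots,x_\ell$ label cycles of
$\A_\ell$ on $q_\ell$, and the cycle of $x_\ell$ visits an accepting state. So
from $q_\ell$, the automaton $\A_\ell$ accepts every word in
$((x_i+\dots+x_{\ell-1})^*\cdot x_\ell)^\omega$.

$(2)\Rightarrow(3)$. The refuter outputs $x$ and then a sequence of blocks, the
first being $x_i$. The next block is $x_c$, where $c$ is the largest color read
during the current block. If the input has limit color $m$, then $c\leq m$ from
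some point on, and $c=m$ infinitely often. By~(2), the output is in $E_m$.

$(3)\Rightarrow(1)$. This is Lemma~\ref{lem:refuter}. \qed
\end{proof}

\begin{remark}{\bf [Determinization as a by-product]}\label{rem:det}
Let $L$ have an NBW with $n$ states, and apply the construction to
$\tup{L,\comp(L)}$ with $[i,k]=[0,2n]$. Suppose that $x$ leads $\N_0$ to a live
state. Its $n+1$ components $q_0,q_2,\dots,q_{2n}$ belong to the same NBW, so
$q_j=q_{j'}$ for some even $j<j'$. Then $x_j$ and $x_{j+1}$ both label cycles on
$q_j$, the former through an accepting state, and so
$x\cdot(x_j\cdot x_{j+1})^\omega\in L$. But this word is in $E_{j+1}=\comp(L)$.
Thus $L(\N_0)=\emptyset$, and the proof constructs a DPW$[0,2n]$ for $L$.
\hfill$\blacksquare$
\end{remark}

\section{The Depth Hierarchy}

For completeness, we derive the remaining word certificates of \cite{KS21},
namely those of Theorems~11--13. A DWW$[i,k]$ is a DPW$[i,k]$ whose colors never
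decrease along a transition. A DWW is a DBW in which each strongly connected
component (SCC) is entirely accepting or entirely rejecting. Coloring the SCCs in
topological order turns a DWW into a DWW$[0,k]$, for some $k$. As is usual for
weak automata \cite{BJW01}, the subset automaton suffices here.

We restrict $\D$ to its reachable states. An \emph{$\ell$-loop} of a state $S$ is a
word $y$ that labels a cycle on $S$, such that $\A_\ell$ accepts $y^\omega$ from
some state in $S$. We use two observations.
\begin{itemize}
\item[(a)] If $u$ leads $\D$ to $S$ and $y$ is an $\ell$-loop of $S$, then
$u\cdot y^\omega\in E_\ell$.
\item[(b)] The run of $\D$ on a word in $E_\ell$ visits some state with an
$\ell$-loop infinitely often. Indeed, when we pair it with an accepting run of
$\A_\ell$, some pair $\tup{S,q}$ with $q\in S$ accepting occurs infinitely often.
\end{itemize}

\begin{theorem}\label{thm:depth}
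No \textnormal{DWW}$[i,k]$ separates $\tup{L_1,L_2}$ iff there are
$\hat x_i,\dots,\hat x_k\in\Sigma^*$ and $x_i,\dots,x_k\in\Sigma^+$ such that
$\hat x_i\cdot x_i^*\cdots\hat x_{\ell-1}\cdot x_{\ell-1}^*\cdot\hat x_\ell\cdot
x_\ell^\omega\subseteq E_\ell$ for all $i\leq\ell\leq k$.
\end{theorem}

\begin{proof}
Let $X_{k+1}$ contain all the states of $\D$. For $\ell=k,\dots,i$, let $X_\ell$
contain the states that can reach, in zero or more steps, a state of $X_{\ell+1}$
with an $\ell$-loop. Each $X_\ell$ is closed under predecessors. If the initial
state is in $X_i$, then unfolding the definition gives consecutive paths
$\hat x_\ell$, each ending in a state with an $\ell$-loop $x_\ell$. By~(a), these
words are as required. Otherwise, $X_i=\emptyset$, and we color $S$ by the largest
$\ell$ with $S\notin X_\ell$. The colors never decrease. A state of color $m$ is in
$X_{m+1}\setminus X_m$, so it has no $m$-loop. By~(b), we have a separator.

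Conversely, given the words, output $\hat x_i$ and then repeat $x_i$. Whenever a
copy of $x_\ell$ ends and the last color read exceeds $\ell$, output
$\hat x_{\ell+1}$ and switch to repeating $x_{\ell+1}$. On nondecreasing colors
with limit $m$, the output is in $E_m$. As in Lemma~\ref{lem:refuter}, this rules
out a separator. \qed
\end{proof}

\begin{theorem}
No DWW separates $\tup{L_1,L_2}$ iff there are $x,x_2,x_4\in\Sigma^*$ and
$x_1,x_3\in\Sigma^+$ such that, for $U=x\cdot(x_1+x_2\cdot x_3^*\cdot x_4)^*$, we
have $U\cdot x_1^\omega\subseteq L_1$ and
$U\cdot x_2\cdot x_3^\omega\subseteq L_2$.
\end{theorem}

\begin{proof}
Suppose that an SCC of $\D$ contains a state $S$ with a $0$-loop $x_1$ and a state
$S'$ with a $1$-loop $x_3$. Let $x$ lead to $S$, let $x_2$ go from $S$ to $S'$, and
let $x_4$ go back. By~(a), these words are as required. If there is no such SCC,
declare an SCC accepting iff one of its states has a $0$-loop. By~(b), we have a
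separator. Conversely, for every $k$, the five words give a certificate against
DWW$[0,k]$ in Theorem~\ref{thm:depth}: take the paths $x,x_2,x_4,x_2,x_4,\dots$ and
the loops $x_1,x_3,x_1,x_3,\dots$. \qed
\end{proof}

Finally, an $\omega$-regular language $L$ is \emph{bounded} if it is both in
DWW$[0,1]$ and in DWW$[1,2]$. The certificate of \cite{KS21} against boundedness
consists of words, with $x_0,x_1,x_2$ nonempty, such that
\[
\hat x_0\cdot x_0^*\cdot\hat x_1\cdot x_1^\omega\subseteq L
\qquad\text{and}\qquad
\hat x_0\cdot x_0^*\cdot\hat x_2\cdot x_2^\omega\cap L=\emptyset .
\]
By Theorem~\ref{thm:depth}, a certificate against either class supplies
$\hat x_0$, $x_0$, and one of the two branches $\tup{\hat x_j,x_j}$. We take
$\tup{\epsilon,x_0}$ as the other. Conversely, the six words contain a certificate
against DWW$[0,1]$ if $\hat x_0\cdot x_0^\omega\in L$, and one against DWW$[1,2]$
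otherwise.

\section{Discussion and Further Directions}

The certificates of \cite{KS21} for the Mostowski hierarchy, and the matching
refuters, follow from one product and one inclusion. The product is either
nonempty, and exhibits a certificate, or empty, and yields a separator. The proof
never compares a language with an assumed deterministic automaton, except in the
easy direction of Lemma~\ref{lem:refuter}.

We have not reproved the separate quantitative results of \cite{KS21}, namely the
size bounds and the NP-completeness of finding a shortest certificate. When the
input is already a DPW, working on its own structure gives linear bounds, and is
preferable to our construction. Nor do we treat refuters for arbitrary
$\omega$-regular conditions on annotations, whose existence is an instance of the
B\"uchi--Landweber theorem. Our product grows exponentially with the number of
colors, and it would be interesting to know whether its components can be shared
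without complicating the proof.

\end{document}
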